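\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\oo}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\IMG}{IMG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Finitely Ramified Towers and Conformal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
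Let $X$ be a curve over a number field $K$, and $Y\to X$ a cover of degree $N$
which is branched inside a fixed finite set and composed of covers of bounded
degree. We prove that the mean electrical resistance between two sheets of $Y$,
averaged over the Galois conjugates of $Y$, is $O(\log N)$. For a cover defined
over $K$ we also bound it by the logarithm of the root discriminant of a fiber.
This restricts the groups of tree automorphisms that can occur as monodromy
groups of towers over number fields. For a contracting group and bounded
ramification indices, the threshold is conformal dimension two. Below it the
degrees of the fields of moduli grow exponentially; in particular, no tower over
a number field has the Grigorchuk group or a Gupta--Sidki group as its monodromy
group. When dimension two is attained, towers over number fields can exist, but
the root discriminants of their fiber orders grow exponentially. The iterated
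towers of Aitken, Hajir and Maire show that the resistance bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field. A tower of covers of a curve over $K$, with steps of
degree $d$ and finitely many branch points, specializes to an action of a Galois
group with restricted ramification on the $d$-ary rooted tree. Aitken, Hajir and
Maire \cite{ahm} obtained such towers by iterating post-critically finite
polynomials, and the construction was extended in \cite{ch} and \cite{bij}. They
were guided by Boston's conjecture that tame Galois groups, which should have no
infinite $p$-adic representations, act interestingly on trees, and they asked
whether iteration could produce a tame or asymptotically good tower.

Behind these questions lies a more general one. By Riemann's existence theorem,
every finitely generated group acting transitively on the levels of the tree is
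the monodromy group of a tower over $\Qb$. \emph{Which groups occur for towers
defined over a number field, and which occur for towers that are \'etale over its
ring of integers?} For linear groups one can appeal to weights and to Hodge
theory; see for instance \cite{litt}. These tools do not apply directly to a
group such as Grigorchuk's, all of whose linear representations have finite image.
Even the existence of infinite \'etale towers over $\Z$ was established only
recently, by Keller--Pagano \cite{kp} and Chenal \cite{chenal}. In this article we
give a necessary condition in each of the two cases, valid for an arbitrary
monodromy group.

We first set up the notation. Let $K\subset\Qb\subset\C$, let $X/K$ be a smooth
projective geometrically connected curve, and let $U=X\setminus B$ be a non-empty
open subset. Fix $P\in U(K)$, a local parameter $x\in K(X)$ at $P$, and a small
closed disc $\Delta=\{|x|\le r\}$ about $P$ in $U(\C)$. A \emph{cover} is a finite
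morphism $f:Y\to X_{\Qb}$ of degree $N\ge2$, \'etale over $U$, with $Y$ smooth and
connected. Let $P_1,\dots,P_N$ be the points above $P$, and $\Delta_i\ni P_i$ the
discs above $\Delta$. The electrical resistance between two of these discs is
$$
R_{ij}=\sup_u \frac1{I(u)},\qquad I(u)=\int_{Y(\C)}du\wedge{*du},
$$
where $u$ runs over the real Lipschitz functions equal to $1$ on $\Delta_i$ and to
$0$ on $\Delta_j$. We put $R_{ii}=0$ and call
$$
R(Y)=\frac1{N^2}\sum_{i,j}R_{ij}
$$
the \emph{resistance} of the cover. Let $D(Y)$ be the number of isomorphism classes
among the conjugates of the cover under $\Gal(\Qb/K)$, that is, the degree over $K$
of its field of moduli. Let $\overline R(Y)$ be the average of $R$ over these
conjugates, so that
\begin{equation}\label{eq:trivial}
R(Y)\le D(Y)\,\overline R(Y).
\end{equation}
If the cover is defined over $K$, the fiber at $P$ of an integral model is an
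$\oo_K$-algebra $A$ of rank $N$. We call it a \emph{fiber order} and write
$\rd(A)$ for its root discriminant (Definition \ref{def:order}).

\begin{theorem}\label{thm:main}
For each $d\ge2$ there is a constant $C$, independent of the cover $Y$, with the
following properties.
\begin{enumerate}
\item[(a)] If $Y\to X$ is a composite of maps of degree at most $d$, then
$\overline R(Y)\le C\log N$.
\item[(b)] If $Y$ is any cover defined over $K$ and $A$ is a fiber order of $Y$,
then $R(Y)\le C(1+\log\rd(A))$.
\end{enumerate}
\end{theorem}

The resistance of a single cover as in (a) can be as large as a multiple of $N$.
The bound $\log N$ is the resistance of a two-dimensional grid, and it is attained
by the iterated tower of every post-critically finite rational function over $K$
(Proposition \ref{prop:genus0}). Thus a cover that is thinner than a plane must
have many conjugates. Here is a combinatorial form of this statement. Fix
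generators $\gamma_1,\dots,\gamma_k$ of $\pi_1(U(\C),P)$, and let $\G(Y)$ be the
Schreier graph of their action on the fiber.

\begin{corollary}\label{cor:diam}
If $Y$ is as in Theorem \ref{thm:main}(a) and its ramification indices are at most
$e$, then the diameter of $\G(Y)$ is at most $Ce\sqrt{D(Y)N}\,\log N$, with $C$
independent of $Y$ and $e$.
\end{corollary}

A fixed elliptic curve has cyclic covers of degree $N=p^n$ and diameter about
$N/2$. For these the corollary gives $D(Y)\gg N/\log^2N$, a bound of the kind
proved by Masser for torsion points \cite{masser}. One may view Theorem
\ref{thm:main}(a) as a non-abelian version of such estimates.

By a \emph{tower} we mean a sequence $X\leftarrow X_1\leftarrow X_2\leftarrow\cdots$
of maps of degree $d\ge2$ such that each $X_n\to X$ is a cover. The fibers above $P$
form a $d$-ary rooted tree, and the image of $\pi_1(U(\C),P)$ in its automorphism
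group is the \emph{monodromy group} of the tower. This is a finitely generated
group; we do not pass to its closure. The tower is \emph{boundedly ramified} if the
ramification indices of $X_n\to X$ are bounded in $n$. That is automatic if $B$ is
empty or if the monodromy group is a torsion group.

The best known groups of tree automorphisms, including the iterated monodromy
groups of \cite{ahm}, are \emph{contracting}. Such a group has a compact limit space,
and this space has an (Ahlfors regular) conformal dimension. The definitions are
recalled in \S\ref{sec:contracting}.

\begin{theorem}\label{thm:dim}
Let $(X_n)$ be a boundedly ramified tower whose monodromy group is contained in a
finitely generated contracting group $G$.
\begin{enumerate}
\item[(a)] If the limit space of $G$ has conformal dimension less than $2$, there is
a $\theta>1$ with $D(X_n)\ge\theta^n$ for all large $n$. In particular, the tower is
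not defined over any number field.
\item[(b)] If the limit space has an Ahlfors $2$-regular quasiconformal metric and
the tower is defined over $K$, there is a $\theta>1$ with $\rd(A_n)\ge\theta^n$ for
all large $n$ and all fiber orders $A_n$ of $X_n$. In particular, the tower has no
\'etale integral model.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:groups}
\begin{enumerate}
\item[(a)] No tower defined over a number field has as its monodromy group a torsion
group of bounded automata, such as the Grigorchuk group or a Gupta--Sidki group.
\item[(b)] Let $\ph\in\Qb(z)$ be post-critically finite of degree $d\ge 2$, with
discrete iterated monodromy group $\IMG(\ph)$. There exists a boundedly ramified
tower over a number field with monodromy group in $\IMG(\ph)$ if and only if $\ph$
has no periodic critical point. In that case the root discriminants of the fiber
orders grow exponentially in every such tower.
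\end{enumerate}
\end{corollary}

The curve, the branch points and the generators are arbitrary here. So the growth of
discriminants found in \cite[Theorem 1.2]{ahm} cannot be avoided by realizing an
iterated monodromy group in an unbranched tower over another curve. Part (b) also
shows that the threshold $2$ in Theorem \ref{thm:dim}(a) cannot be raised. Like
\cite[Theorem 1.2]{ahm}, our discriminant bounds concern orders which need not be
maximal. They do not by themselves decide Questions 7.1 and 7.2 of \cite{ahm}, which
are about the fields cut out by one specialization.

The proof of Theorem \ref{thm:main} rests on the positivity of the N\'eron--Tate
height of $P_i-P_j$. The resistance lowers the archimedean part of this height.
The finite places can compensate only if the cover fails to split over $p$-adic
discs about $P$, and that failure can be bounded. Combining the Hodge index theorem
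with potential theory is the method by which Ihara \cite{ihara}, Bost \cite{bost}
and Bost--Charles \cite{bc} prove certain fundamental groups finite. They work with
divisors of positive self-intersection, whereas we extract information from the
negative case. Resistances at the finite places appear in Zhang's admissible
pairing \cite{zhang}, and bounds polynomial in $N$ for the Arakelov invariants of
covers are due to Javanpeykar \cite{jav}. The link between conformal dimension
below $2$ and capacities on Schreier graphs is due to Matte Bon, Nekrashevych and
Zheng \cite{mnz}, following work of Carrasco Piaggio and Kigami.

In \S\ref{sec:prelim} we estimate splitting radii and compare a cover with its
Schreier graph. Theorems \ref{thm:main} and \ref{thm:dim} are proved, with their
corollaries, in \S\ref{sec:resistance} and \S\ref{sec:contracting}. Section
\ref{sec:examples} treats three families of examples, and \S\ref{sec:questions}
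raises two questions.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants, not always the same, which do not
depend on the cover $Y$ or on the level $n$ of a tower. For a place $w$ of a number
field $L$, the absolute value $|\cdot|_w$ extends the usual one on $\Q$, we put
$n_w=[L_w:\Q_w]/[L:\Q]$, and $\C_w$ is the completed algebraic closure of $L_w$.
Non-archimedean analytic spaces are taken in the sense of Berkovich.

\subsection{Models and discs}\label{subsec:discs}

We take the radius $r\le1$ of $\Delta$ so small that, for every embedding of $K$ in
$\C$, the function $x$ maps a neighborhood of $P$ in $U$ isomorphically onto
$\{|x|<2r\}$. We also fix a finitely generated $\oo_K$-algebra $\Lambda\subset K(X)$
such that $\Lambda\otimes K$ is the coordinate ring of an affine neighborhood $V$ of
$P$ in $X$, and such that the elements of $\Lambda$ take values in $\oo_K$ at $P$.
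The constant in Theorem \ref{thm:main} depends on these choices.

\begin{definition}\label{def:order}
An \emph{integral model} of a cover $f:Y\to X$ defined over $K$ is a finite locally
free $\Lambda$-algebra $\Lambda'$ such that $\Lambda'\otimes K$ is the coordinate ring
of $f^{-1}(V)$. Its \emph{fiber order} is $A=\Lambda'\otimes_\Lambda\oo_K$, where
$\Lambda\to\oo_K$ is evaluation at $P$. We let $\rd(A)$ be the $N[K:\Q]$-th root of
the absolute norm of the discriminant of $A$ over $\oo_K$.
\end{definition}

For example, let $\ph\in\oo_K[y]$ be monic and post-critically finite, let
$\Lambda=\oo_K[z]$, and let $P$ be a point $z=t_0\in\oo_K$ outside the post-critical
set. Then $\oo_K[y]/(\ph^{\circ n}(y)-t_0)$ is a fiber order; these are the rings
studied in \cite{ahm}. If $\Lambda'$ is \'etale over $\Lambda$, then $\rd(A)=1$.

Consider finitely many generators of $\Lambda$, together with generators of the
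coordinate ring of an affine neighborhood of $P$ in $U$. By Eisenstein's theorem on
algebraic power series, there is an integer $M\ge1$ such that their expansions in
$$t=x/M$$
all lie in $K+t\,\oo_K[[t]]$. Hence $\Lambda\subset\oo_K[[t]]$, and at every finite
place these series define an analytic map
$$
s:\{|t|<1\}\longrightarrow U,\qquad s(0)=P,\quad t\circ s=\mathrm{id}.
$$
In the coordinate $t$, the disc $\Delta$ has radius $r_0=r/M\le 1$.

\subsection{Splitting radii}

Let $Y$ be a cover, and $L/K$ a finite extension over which the cover and all the
$P_i$ are defined. For a finite place $w$ of $L$, let $r_{i,w}\le1$ be the largest
radius such that $s$ lifts over $\C_w$ to a map $\{|t|<r_{i,w}\}\to Y$ sending $0$ to
$P_i$. The image of the lift is an open disc $\Delta_{i,w}$ with coordinate $t$. For
$i\ne j$ the discs $\Delta_{i,w}$ and $\Delta_{j,w}$ are disjoint, because two
sections of a finite \'etale cover of a disc that meet must coincide. Put
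$$
\eps(Y)=\frac1N\sum_{i=1}^N\ \sum_{w\nmid\infty}n_w\log\frac1{r_{i,w}} .
$$

\begin{lemma}\label{lem:steps}
If $Y\to X$ is a composite of maps of degree at most $d$, then
$\eps(Y)\le C\log N$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We use the following theorem of Dwork--Robba \cite{dr} and L\"utkebohmert
\cite[\S2]{lut}. For each prime $p$ there is a number $b_p=b(p,d)\in(0,1]$ such that
every finite \'etale cover of degree at most $d$ of an open disc of radius $a$ over
$\C_p$ is trivial over the concentric open disc of radius $b_pa$. For $p>d$ one can
take $b_p=1$, since the Galois closure then has degree prime to $p$ and tame \'etale
covers of a disc are trivial \cite[\S6.3]{berk}.

Write $Y\to X$ as a composite of $n\le\log_2N$ maps of degree at most $d$. Each is
\'etale above $U$. Lifting $s$ through them one at a time gives $r_{i,w}\ge b_p^{\,n}$
for $w\mid p$. Therefore $\eps(Y)\le n\sum_{p\le d}\log(1/b_p)$.
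\end{proof}

Taking $d=N$ shows that $\eps(Y)$ is finite for every cover.

\begin{lemma}\label{lem:order}
If $Y$ is defined over $K$ and $A$ is a fiber order, then $\eps(Y)\le2\log\rd(A)$.
\end{lemma}

\begin{proof}
Fix $w$, and let $\oo$ be the ring of integers of a finite extension of $L_w$ whose
residue field has more than $N$ elements. Evaluation at the $P_i$ identifies
$A_w=A\otimes\oo$ with a subring of finite index in $\oo^N$. Let $\mathfrak d$ be its
discriminant, let $e_i$ be the standard idempotents of $\oo^N$, and let $\delta_i$
generate the ideal $\{\delta\in\oo:\delta e_i\in A_w\}$. We first check the
conductor inequality
\begin{equation}\label{eq:conductor}
\prod_i|\delta_i|\ge|\mathfrak d| .
\end{equation}
The $i$-th coordinates of the dual lattice $A_w^*$ form the fractional ideal
$\delta_i^{-1}\oo$. A vector space over the residue field is not a union of $N$ proper
subspaces, so some $\omega\in A_w^*$ has $|\omega_i|=|\delta_i|^{-1}$ for all $i$. Now
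$A_w\omega\subset A_w^*$. Comparing determinants of bases gives
$|\mathfrak d|^{1/2}\prod_i|\delta_i|^{-1}\le|\mathfrak d|^{-1/2}$, which is
(\ref{eq:conductor}).

The algebra $S=\Lambda'\otimes_\Lambda\oo[[t]]$ is finite and free over $\oo[[t]]$,
and $S/tS=A_w$. Its elements are functions on the pullback $s^*Y$, and they are
bounded by $1$ because they are integral over $\oo[[t]]$. Lift $\delta_ie_i$ to
$\beta\in S$. Then $\beta^2-\delta_i\beta\in tS$, so $\eta=\beta/\delta_i$ satisfies
$|\eta^2-\eta|<1$ above the disc $|t|<|\delta_i|^2$. The part of $s^*Y$ above this
disc is therefore the disjoint union of the open sets $\{|\eta|<1\}$ and
$\{|\eta-1|<1\}$. The second is finite \'etale over the disc, and its fiber at $0$ is
the single point $P_i$. Hence $r_{i,w}\ge|\delta_i|^2$. By (\ref{eq:conductor}),
$\prod_ir_{i,w}\ge|\mathfrak d|^2$, and we conclude by summing over $w$.
\end{proof}

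\subsection{Schreier graphs}

For a real function $u$ on the fiber $\{1,\dots,N\}$, put
$$
E(u)=\sum_{l=1}^k\sum_{i=1}^N\bigl(u(\gamma_li)-u(i)\bigr)^2 .
$$
The effective resistance between $i$ and $j$ in $\G(Y)$ is the supremum of
$(u(i)-u(j))^2/E(u)$ over non-constant $u$. Let $R(\G(Y))$ be its mean over all $N^2$
pairs. The following comparison is in the spirit of Brooks \cite{brooks}.

\begin{lemma}\label{lem:graph}
If the ramification indices of $Y$ are at most $e$, then $R(\G(Y))\le Ce^2R(Y)$.
\end{lemma}

\begin{proof}
It suffices to extend any $u$ to a Lipschitz function $\tilde u$ on $Y(\C)$, equal to
$u(i)$ on $\Delta_i$, with $I(\tilde u)\le Ce^2E(u)$.

Fix a smooth triangulation of $X(\C)$ in which the points of $B$ are pairwise
non-adjacent vertices and $\Delta$ lies in one triangle disjoint from $B$. The edges
disjoint from $B$ form a connected graph. Choose a spanning tree of it containing two
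sides of that triangle. The union $F$ of the tree and the triangle is contractible,
so it lifts to disjoint copies $F_i\supset\Delta_i$. In the lifted triangulation,
give the value $u(i)$ to the vertices of $F_i$, and give each vertex above $B$ the
value of one of its neighbors. Let $\tilde u$ be the piecewise linear extension. Open
triangles lift conformally, so $I(\tilde u)$ is at most $C$ times the sum of the
squared increments of $\tilde u$ along the lifted edges.

An edge of $X$ disjoint from $B$ determines an element $\gamma\in\pi_1(U(\C),P)$ such
that its lifts join $F_i$ to $F_{\gamma i}$. If $\gamma$ has word length $\ell$, these
lifts contribute at most $\ell^2E(u)$. The link of a vertex above $B$ is a cycle of
$q\le Ce$ such lifted edges. By Cauchy--Schwarz, the $q$ edges at that vertex
contribute at most $q^2$ times as much as the link does. Each edge lies in at most two
links, and the lemma follows.
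\end{proof}

\section{The resistance of a cover}\label{sec:resistance}

In this section we prove Theorem \ref{thm:main} and Corollary \ref{cor:diam}.

We recall N\'eron's decomposition of the height pairing; see \cite{gross}. Let $Z$ be
a divisor of degree zero on a smooth projective curve $Y$ over a number field $L$. At
each place $w$ it has a N\'eron function $g_{Z,w}$. This is defined up to an additive
constant, is additive in $Z$, and equals $-\log|h|_w$ when $Z$ is the divisor of a
function $h$. If $Z'$ has degree zero and support disjoint from that of $Z$, then
\begin{equation}\label{eq:neron}
\sum_wn_w\,g_{Z,w}(Z')=-\langle Z,Z'\rangle ,
\end{equation}
where $\langle\ ,\ \rangle$ is the positive semidefinite N\'eron--Tate pairing.

Wherever $h$ is a local equation for $Z$, the function $g_{Z,w}+\log|h|_w$ is harmonic.
At a finite place this is meant on the Berkovich curve, in the sense of Thuillier
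\cite{thuillier}. It expresses the fact that $g_{Z,w}$ comes from an extension of $Z$
to a semistable model having degree zero on every component of the special fiber. We
shall use the maximum principle of that theory: a subharmonic function on a
neighborhood of an affinoid domain attains its maximum over the domain on the Shilov
boundary. In particular, a harmonic function on an open disc is constant.

\begin{proposition}\label{prop:key}
Every cover $Y$ satisfies
$$
\overline R(Y)\le\frac{[K:\Q]}{\pi}\Bigl(\eps(Y)+\log\frac1{r_0}\Bigr).
$$
\end{proposition}

\begin{proof}
Let $L$ be as in \S\ref{sec:prelim}. Fix $i\ne j$, put $Z=P_i-P_j$, and write
$g_w=g_{Z,w}$. The function $t$ is a local parameter at both points, so we may define
$$
\alpha_w=(g_w+\log|t|_w)(P_i),\qquad \beta_w=(g_w-\log|t|_w)(P_j),\qquad
\rho_w=\alpha_w-\beta_w .
$$
Choose $h\in L(Y)$ with $(h/t)(P_i)=1$ and $(ht)(P_j)=1$. The divisor
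$Z-\operatorname{div}h$ is disjoint from $Z$. Its N\'eron function is
$g_w+\log|h|_w$, whose value on $Z$ is $\rho_w$. So (\ref{eq:neron}) gives
\begin{equation}\label{eq:global}
\sum_wn_w\rho_w=-\langle Z,Z\rangle\le0 .
\end{equation}
We now bound each $\rho_w$ from below.

Suppose first that $w$ is finite. Since harmonic functions on open discs are constant,
$$
g_w=\alpha_w-\log|t|_w\ \text{ on }\Delta_{i,w},\qquad
g_w=\beta_w+\log|t|_w\ \text{ on }\Delta_{j,w}.
$$
Take $a<r_{i,w}$ and $a'<r_{j,w}$ in $|\C_w^\times|$. The complement in $Y$ of the
subdisc $\{|t|<a\}$ of $\Delta_{i,w}$ is an affinoid domain with one Shilov boundary
point, at which $g_w=\alpha_w-\log a$. It contains $\Delta_{j,w}$, and $g_w$ is
subharmonic away from $P_i$. Hence $\beta_w+\log a'\le\alpha_w-\log a$. In the limit,
\begin{equation}\label{eq:finite}
\rho_w\ge\log r_{i,w}+\log r_{j,w}.
\end{equation}

Next let $w$ come from an embedding $\sigma:L\to\C$. On $Y^\sigma(\C)$, consider the
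disjoint discs $|t|\le r_0$ about $P_i^\sigma$ and $P_j^\sigma$, and let $\mu_i,\mu_j$
be the uniform probability measures on their boundaries. Define $\tilde g$ to be
$g_w+\log(|t|/r_0)$ on the first disc, $g_w-\log(|t|/r_0)$ on the second, and $g_w$
elsewhere. This function is Lipschitz, and its Laplacian is $-2\pi(\mu_i-\mu_j)$. Thus
\begin{equation}\label{eq:green}
\int du\wedge{*d\tilde g}=2\pi\int u\,d(\mu_i-\mu_j)
\end{equation}
for every Lipschitz function $u$. Taking $u=\tilde g$ and using the mean value
property on the two discs, we find
$$
I(\tilde g)=2\pi(\rho_w-2\log r_0).
$$
In particular $\rho_w\ge2\log r_0$. If $\sigma$ is the identity on $K$, then
$Y^\sigma$ is a conjugate cover of $X$, and the two discs lie above $\Delta$. For $u$
equal to $1$ on the first and $0$ on the second, (\ref{eq:green}) and Cauchy--Schwarz
give $4\pi^2\le I(u)I(\tilde g)$. For these $\sigma$ we therefore have
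\begin{equation}\label{eq:arch}
\rho_w\ge2\log r_0+2\pi R_{ij}(Y^\sigma).
\end{equation}

Substituting the local bounds in (\ref{eq:global}), we obtain
$$
\frac{2\pi}{[L:\Q]}\sum_{\sigma|_K=\mathrm{id}}R_{ij}(Y^\sigma)\le
2\log\frac1{r_0}+\sum_{w\nmid\infty}n_w\Bigl(\log\frac1{r_{i,w}}+\log\frac1{r_{j,w}}\Bigr).
$$
This holds trivially for $i=j$ as well. The sum on the left has $[L:K]$ terms, among
which each conjugate cover occurs equally often. Averaging over all pairs $(i,j)$
gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Proposition \ref{prop:key} and Lemma \ref{lem:steps}. If $Y$ is
defined over $K$, then $\overline R(Y)=R(Y)$, so (b) follows from Proposition
\ref{prop:key} and Lemma \ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diam}]
Let $\ell$ be the diameter. The open balls of radius $\ell/2$ about two vertices at
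distance $\ell$ are disjoint, so one of them has at most $N/2$ vertices. For
$0\le m<\ell/2$, let $\nu_m$ be the number of vertices at distance $m$ from its center,
and put $V_m=\nu_0+\dots+\nu_m$. The edges from distance $m$ to distance $m+1$ form a
cutset of at most $2k\nu_m$ edges, which separates at least $V_mN$ ordered pairs. These
cutsets are disjoint. By the Nash-Williams inequality, the resistance between two
vertices is at least the sum of the reciprocal sizes of the cutsets separating them.
Hence
$$
R(\G(Y))\ge\frac1{2kN}\sum_{m<\ell/2}\frac{V_m}{\nu_m}\ge\frac{\ell^2}{8kN(1+\log N)},
$$
where we used Cauchy--Schwarz and $\sum\nu_m/V_m\le1+\log N$. On the other hand,
$R(\G(Y))\le Ce^2D(Y)\log N$ by Lemma \ref{lem:graph}, (\ref{eq:trivial}) and Theorem
\ref{thm:main}(a).
\end{proof}

\section{Towers with contracting monodromy}\label{sec:contracting}

We now prove Theorem \ref{thm:dim} and Corollary \ref{cor:groups}. The background is
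taken from \cite[Ch.~2--3]{nek} and \cite[\S\S2--3]{mnz}.

Identify the tree with the set of finite words in an alphabet of $d$ letters. The
\emph{sections} $g|_v$ of an automorphism $g$ are defined by $g(vv')=g(v)\,g|_v(v')$. A
group $G$ of automorphisms is \emph{contracting} if it contains the sections of its
elements and there is a finite set containing, for each $g\in G$, all the $g|_v$ with
$v$ sufficiently long. The smallest such set is the \emph{nucleus}. We assume that $G$
is finitely generated and transitive on each level, as it is in Theorem \ref{thm:dim}.

For left-infinite words $a,b$, let $\ell(a,b)$ be the supremum of the $n$ such that an
element of the nucleus carries the suffix of $a$ of length $n$ to that of $b$. The
\emph{limit space} $\J$ is obtained by identifying $a$ with $b$ when
$\ell(a,b)=\infty$. It is compact, connected and infinite. It carries \emph{visual
metrics} $\varrho$, for which $\varrho(a,b)$ is comparable to $\lambda^{-\ell(a,b)}$
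with some $\lambda>1$. The \emph{tile} $\T_v$ is the image of the set of words ending in
$v$. The following properties of words $v$ of length $n$ are immediate from these
definitions.
\begin{enumerate}
\item[(V1)] For each $g\in G$, the set $\T_v\cup\T_{g(v)}$ has $\varrho$-diameter at
most $C_g\lambda^{-n}$.
\item[(V2)] For each $C'$, the number of tiles $\T_v$ meeting a $\varrho$-ball of radius
$C'\lambda^{-n}$ is bounded independently of $n$ and of the ball.
\end{enumerate}

A metric $\delta$ on $\J$ is \emph{quasiconformal} if the identity map
$(\J,\varrho)\to(\J,\delta)$ is quasisymmetric. We need two consequences
\cite[Ch.~10--11]{heinonen}. This map is a H\"older continuous homeomorphism, and there
is an $H$ such that
\begin{equation}\label{eq:qs}
\delta(\xi,\xi')\le\delta(\xi,\xi'')\quad\Longrightarrow\quad
\varrho(\xi,\xi')\le H\varrho(\xi,\xi'').
\end{equation}
The metric is \emph{Ahlfors $Q$-regular} if, for some measure $\mu$, each ball of radius
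$a\le\operatorname{diam}\J$ has measure comparable to $a^Q$. The \emph{conformal
dimension} of $\J$ is the infimum of the $Q$ for which there is a $Q$-regular
quasiconformal metric.

Part (a) of the next proposition is a variant of the capacity estimate in
\cite[\S5]{mnz}.

\begin{proposition}\label{prop:dim}
Let $(X_n)$ be a tower with monodromy group in $G$, and let $\delta$ be an Ahlfors
$Q$-regular quasiconformal metric on $\J$. For all large $n$:
\begin{enumerate}
\item[(a)] if $Q<2$, then $R(\G(X_n))\ge\theta^n$, for some fixed $\theta>1$;
\item[(b)] if $Q=2$, then $R(\G(X_n))\ge cn$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vertices of $\G(X_n)$ are the words $v$ of length $n$. Choose $\xi_v\in\T_v$, put
$h_v=\max_l\delta(\xi_v,\xi_{\gamma_lv})$, and let $B_v$ be the closed $\delta$-ball of
radius $h_v$ about $\xi_v$. We make three observations.

First, by (V1) and H\"older continuity, all the $h_v$ are at most $h=C\kappa^n$, for
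some fixed $\kappa\in(0,1)$.

Second, by (V1) and (\ref{eq:qs}), $B_v$ lies in the $\varrho$-ball of radius
$C\lambda^{-n}$ about $\xi_v$. By (V2), each point of $\J$ lies in a bounded number of
the $B_v$.

Third, there is an $a_0>0$ such that, for large $n$ and every vertex $o$, at least half
of the vertices $v$ satisfy $\delta(\xi_v,\xi_o)\ge a_0$. Indeed, by (V2) we can fix
$m$ so that a $\varrho$-ball of radius $\lambda^{-m}$ meets at most half of the tiles of
level $m$. For $n\ge m$, the point $\xi_v$ lies in the tile of the suffix of $v$ of
length $m$. So $\varrho(\xi_v,\xi_o)\ge\lambda^{-m}$ for at least half of the $v$, and
the claim follows by compactness.

Fix a vertex $o$. If $Q<2$, take $u(v)=\delta(\xi_v,\xi_o)$. Then
$$
E(u)\le k\sum_vh_v^2\le Ch^{2-Q}\sum_v\mu(B_v)\le Ch^{2-Q}.
$$
The resistance from $o$ to at least half of the vertices is thus at least
$c\,h^{Q-2}$, which proves (a).

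If $Q=2$, take $u(v)=\log(2h+\delta(\xi_v,\xi_o))$. Then
$|u(\gamma_lv)-u(v)|\le h_v/(h+\delta(\xi_v,\xi_o))$. For $\xi\in B_v$ we have
$h+\delta(\xi,\xi_o)\le2(h+\delta(\xi_v,\xi_o))$, and $h_v^2\le C\mu(B_v)$. Hence
$$
E(u)\le C\int_\J\frac{d\mu(\xi)}{(h+\delta(\xi,\xi_o))^2}\le Cn,
$$
since the ball of radius $h$ about $\xi_o$ and each of the $O(n)$ dyadic annuli around
it contribute a bounded amount. For at least half of the $v$ we have
$u(v)-u(o)\ge\log(a_0/2h)\ge cn$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The tower is boundedly ramified, so $R(\G(X_n))\le CR(X_n)$ by Lemma \ref{lem:graph}.
By (\ref{eq:trivial}) and Theorem \ref{thm:main}(a), this is at most $CnD(X_n)$. If the
tower is defined over $K$, it is also at most $C(1+\log\rd(A_n))$, by Theorem
\ref{thm:main}(b). Now apply Proposition \ref{prop:dim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
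We may enlarge $K$ so that the tower under consideration is defined over it.

(a) A bounded automaton is an automorphism $g$ which has finitely many distinct
sections, and for which the number of words $v$ of length $n$ with $g|_v\ne1$ is
bounded in $n$. The sections of finitely many bounded automata generate a contracting
group \cite{bn}, whose limit space has conformal dimension at most $1$
\cite[\S6]{mnz}. A tower with torsion monodromy is boundedly ramified, so Theorem
\ref{thm:dim}(a) applies.

(b) The group $\IMG(\ph)$ is contracting, and its limit space is the Julia set of $\ph$.
The spherical metric on the Julia set is quasiconformal and Ahlfors regular, of
dimension less than $2$ unless the Julia set is the whole sphere \cite[\S6]{mnz}. If
$\ph$ has a periodic critical point, the Fatou set is non-empty and Theorem
\ref{thm:dim}(a) applies. Otherwise the Julia set is the sphere, and Theorem
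\ref{thm:dim}(b) applies. In this second case an orbit passes through each critical
point at most once, so the local degrees of the iterates of $\ph$ are bounded. The
iterated tower of $\ph$ is then a boundedly ramified tower over a number field with
monodromy group $\IMG(\ph)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Iterated towers}

The towers of \cite{ahm} are totally ramified at infinity, so Lemma \ref{lem:graph} says
little about them. Their resistance can be estimated directly.

\begin{proposition}\label{prop:genus0}
Covers $Y$ of genus zero satisfy $R(Y)\ge\bigl(\frac1{8\pi}-o(1)\bigr)\log N$ as
$N\to\infty$.
\end{proposition}

\begin{proof}
Identify $Y(\C)$ with $\C\cup\{\infty\}$ so that $\infty$ does not lie above the disc
$|x|<2r$. The inverse branches $\psi_i$ on this disc are univalent and have disjoint
images. Put $a_i=r|\psi_i'(0)|$. By Koebe's theorems, $\Delta_i$ lies within distance
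$4a_i$ of $P_i$, and the open disc of radius $a_i/27$ about any point of $\Delta_i$ lies
in the image of $\psi_i$.

Put $T=N^{1/4}$, assume $T>4$, and fix $i$. Comparing areas, we see that at most $CT^2$
of the discs $\Delta_j$ with $a_j\ge a_i$ come within distance $Ta_i$ of $P_i$. For
every other $j$ with $a_j\ge a_i$, the annulus $4a_i<|z-P_i|<Ta_i$ separates $\Delta_i$
from $\Delta_j$. Interpolating logarithmically across it gives
$R_{ij}\ge\frac1{2\pi}\log(T/4)$. As $R_{ij}=R_{ji}$, this bound holds for all but
$O(N^{3/2})$ pairs.
\end{proof}

Thus, for the iterated tower of any post-critically finite $\ph\in K(z)$, the resistance
$R(X_n)$ lies between two positive multiples of $n$ for large $n$, and Theorem
\ref{thm:main}(a) is sharp. Moreover, Theorem \ref{thm:main}(b) gives $\rd(A)\ge cN^c$
for the fiber orders of every genus zero cover over $K$ branched inside $B$, whether or
not it is an iterate.

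\subsection{The Grigorchuk group}

This group is generated by four involutions $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ of
the binary tree with $\mathsf{bcd}=1$. For any five points of $\PP^1(K)$, the branch
cycles $(\mathsf a,\mathsf a,\mathsf b,\mathsf c,\mathsf d)$ define a tower over $\Qb$.
The graph $\G(X_n)$ is a path on $2^n$ vertices with loops and multiple edges
\cite{bgn}. Taking for $u$ the position along the path gives $R(\G(X_n))\ge c\,2^n$.
Hence
$$
D(X_n)\ge c\,2^n/n .
$$
The same function $u$ gives this bound for every tower with this monodromy group, over
any curve.

\subsection{Golod--Shafarevich towers}

Keller and Pagano \cite[Theorem 1.1]{kp} construct a projective arithmetic surface over
$\Z$, with a section, which carries an infinite tower of \'etale double covers with
geometrically connected generic fibers. The section has an affine neighborhood
$\operatorname{Spec}\Lambda$, and the resulting fiber orders have root discriminant $1$.
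By Theorem \ref{thm:main}(b), the resistance is bounded along this tower. So the three
families in this section have, in turn, logarithmic, polynomial and bounded resistance
as a function of the degree.

\section{Towers over number fields: questions}\label{sec:questions}

Our results constrain the discrete monodromy group of a tower. They do not exclude its
closure as an abstract Galois group, since another dense subgroup of the same profinite
group may have quite different Schreier graphs. The constraint is an equality, up to
constants, for iterated towers, and one may ask whether they account for the extreme
case.

\begin{question}
Let $(X_n)$ be a tower over a number field with $R(X_n)\ge cn$ for all $n$. After
omitting finitely many levels, is it the pullback of a tower of curves of genus at most
one?
\end{question}

Above dimension two, Theorem \ref{thm:dim} gives no obstruction. A positive answer to
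the following question would give unramified extensions of number fields with a
self-similar action on a tree, as hoped for in \cite{ahm}.

\begin{question}
Is there an infinite \'etale tower over a projective arithmetic surface whose generic
fibers form a tower with contracting monodromy group?
\end{question}

\end{document}
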